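\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dC}{d_{\mathcal{C}}}
\newcommand{\dR}{d_{\mathcal{R}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\proofsection}[1]{\par\medskip\noindent{\it #1}\par\nopagebreak\smallskip\noindent}

\begin{document}

\title[Sharp rates via embedding]{U-statistics and random subgraph counts:
Sharp rates for multivariate normal approximation via embedding}
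\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reinert and R\"ollin used their embedding method to give multivariate normal
approximations, for smooth test functions, to a vector of $U$-statistics and
to the numbers of edges, 2-stars and triangles in a Bernoulli random graph.
We improve both results. For $U$-statistics we find the optimal dependence on
the order of the kernel. For arbitrary subgraph counts and all edge
probabilities we prove a joint Berry--Esseen bound over rectangles at the
univariate rate, and for centred counts of connected graphs a bound over
convex sets. Matching lower bounds are given for families closed under taking
the relevant subgraphs.
\end{abstract}

\maketitle

\section{Introduction}

Stein's method of exchangeable pairs \cite{Stein} measures the distance of $W$
from normality through a pair $(W,W')$ whose increment has a linear conditional
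mean. In the multivariate form due to Reinert and R\"ollin \cite{RR09}, and
without remainder term, the requirement is that
\begin{equation}\label{lin}
  \IE^W(W'-W)=-\Lambda W
\end{equation}
for a matrix $\Lambda$. They observed that \eqref{lin} can often be enforced by
adding coordinates to $W$, and in \cite{RR10} they applied this embedding to two
problems. For the vector $W$ of $U$-statistics generated by a kernel $\psi$ of
order $d$, their Theorem~4.1 states that
\begin{equation}\label{old}
  |\IE h(W)-\IE h(\Sigma^{1/2}Z)|\leq
  n^{-1/2}\bigl(4(\IE\psi^4)^{1/2}d^6|h|_2+(\IE\psi^4)^{3/4}d^7|h|_3\bigr).
\end{equation}
For the numbers of edges, 2-stars and triangles in $G(n,p)$, their
Proposition~5.2 gives a bound of order $n^{-1}$, again for smooth $h$. In both
problems the limiting covariance matrix has rank one, which is an obstacle to
non-smooth test functions.

Krokowski and Th\"ale \cite{KT} extended the smooth bound of order $n^{-1}$ to
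arbitrary subgraphs and fixed $p$; see also Tem\v{c}inas, Nanda and Reinert
\cite{TNR} for cliques. For a single count and all $p$, the Wasserstein bound of
Barbour, Karo\'nski and Ruci\'nski \cite{BKR} is now known to hold in the
Kolmogorov distance, by work of R\"ollin \cite{Rol}, Privault and Serafin
\cite{PS}, and Eichelsbacher and Redno{\ss} \cite{ER}. The directions lost in
the rank one limit are described by the centred subgraph counts of Janson and
Nowicki \cite{JN,Jan}. For centred counts of size at most $k$ in dense graphon
models, Kaur and R\"ollin \cite{KR} obtained the rate $n^{-1/(2(k+2))}$ over
convex sets, which they did not expect to be optimal. Fang and R\"ollin
\cite{FR} had obtained $n^{-1/2}$ for a bivariate statistic of this kind. Sah,
Sawhney and Zhu \cite{SSZ} proved a joint local limit theorem with error
$n^{-1/2+\eps}$ for $p$ bounded away from $0$ and $1$. General bounds over convex
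sets without logarithmic factors are given by Kasprzak and Peccati \cite{KP} and
by Cai, Yang and Zhang \cite{CYZ}; they involve the inverse of the covariance
matrix.

Here we replace the right-hand side of \eqref{old} by
$Cn^{-1/2}d^5\,\IE|\psi|^3|h|_3$, show that this is optimal for all $n\geq d$,
and add a bound over rectangles with no explicit dependence on $d$. For any
finite list of subgraph counts and every $p$, we show that the univariate rate
of \cite{BKR,PS} holds jointly over rectangles. For fixed $p$ this is the rate
$n^{-1}$ of \cite{RR10,KT}, with no smoothness assumed. For centred counts of
connected graphs we prove a bound over convex sets, again for every $p$; for
fixed $p$ it is of order $n^{-1/2}$, and of order $n^{-1}$ if none of the graphs
has a cut vertex. With the accompanying lower bounds, this determines the order
of both distances for edges, 2-stars and triangles, uniformly in $n$ and $p$. To
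our knowledge these results are new. Unlike in \cite{RR10}, our constants are not
explicit.

Section~\ref{sec2} contains an exchangeable pair bound in which each coordinate
is weighted by its influence on the test sets. Section~\ref{sec3} combines this
bound with embedding. Section~\ref{sec4}, which uses only the notation of the
earlier sections, treats $U$-statistics, and Section~\ref{sec5} treats random
graphs.

\section{Theoretical bounds for non-smooth test functions}\label{sec2}

\subsection{Notation}
We write $Z$ and $Z'$ for independent standard normal vectors of the appropriate
dimension, independent of everything else. For a vector, $|x|$ is the Euclidean
norm and $|x|_1=\sum_i|x_i|$. For a random variable, $\|\xi\|_r$ is the $L^r$
norm. For a function and $r=2,3$, $|h|_r$ is the largest supremum norm of a
partial derivative of order $r$. We let $\dC(X,Y)$ and $\dR(X,Y)$ be the suprema
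of $|\IP[X\in K]-\IP[Y\in K]|$ over convex Borel sets $K$ and over products of
intervals $K$, respectively.

Call a class $\cG$ of functions $g:\IR^d\to\IR$ \emph{admissible}, with slopes
$s_1,\dots,s_d\in[0,1]$ and constant $\gamma\geq1$, if for all $g\in\cG$
\begin{itemize}
\item[(G1)] $|g(x)-g(y)|\leq\sum_is_i|x_i-y_i|$;
\item[(G2)] $x\mapsto a^{-1}g(ax+b)+c$ is in $\cG$ for all $a>0$, $b\in\IR^d$,
$c\in\IR$;
\item[(G3)] $\IP[|g(Z)|\leq r]\leq\gamma r$ for all $r>0$.
\end{itemize}
Put
\[
  \kappa=\sup_{g\in\cG}\bigl|\IP[g(W)\leq0]-\IP[g(Z)\leq0]\bigr|.
\]
For example, consider the functions
$\operatorname{dist}(x,K)-\operatorname{dist}(x,K^c)+c$, where $K$ is closed,
convex and different from $\emptyset$ and $\IR^d$. They have convex sublevel sets
and gradients of length one almost everywhere. The Gaussian surface area of a
convex set is at most $4d^{1/4}$ by Ball's theorem \cite{Ball}, so the coarea
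formula gives (G3) with $\gamma=8d^{1/4}$. This class is therefore admissible
with all $s_i=1$, and for it $\kappa=\dC(W,Z)$.

\subsection{Upper and lower bounds}
Let $(W,W')$ be an exchangeable pair in $\IR^d$ with finite sixth moments, which
satisfies \eqref{lin} with $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$
and $\lambda:=\min_i\lambda_i>0$. With $D=W'-W$, put
\[
  \Gamma_{ij}=\frac{\IE^WD_iD_j}{2\lambda_i},\qquad
  A=\sum_{i,j}\min(s_i,s_j)\|\Gamma_{ij}-\delta_{ij}\|_2,\qquad
  M_k=\frac1\lambda\sum_is_i\IE^WD_i^k.
\]

\begin{theorem}\label{thm1}
Let $\cG$ be admissible, and let $B>0$ be such that
\begin{equation}\label{B}
  \IE M_k\leq B^{k-2},\qquad \Var M_k\leq B^{2k-3}\qquad\text{for }k=4,6.
\end{equation}
Then $\kappa\leq C(A+B)$, where $C$ depends only on $d$ and $\gamma$.
\end{theorem}

The proof uses a recursive inequality for $\kappa$, as in G\"otze \cite{Got},
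Schulte and Yukich \cite{SY} and \cite{KP}, and removes the third order term by
the symmetry argument of Fang and Koike \cite{FK}. What we add is the weighting
by slopes.

\begin{proof}
By (G2) and (G3), for $g\in\cG$ and $a,r>0$,
\begin{equation}\label{anti}
  \IP[|g(aW)|\leq r]\leq\gamma r/a+2\kappa.
\end{equation}

\proofsection{Smoothing}
Let $\kappa_\eps$ be defined as $\kappa$, but with $W+\eps Z'$ and $Z+\eps Z'$
in place of $W$ and $Z$. Put $\ell=|Z'|_1$ and choose $K$ with
$\IP[\ell>K]\leq1/4$. By (G1),
\[
  \IP[g(W)\leq0]\leq\IP[g(W+\eps Z')\leq K\eps]
  +\IP[\ell>K,\ |g(W)|\leq\eps\ell].
\]
The first term on the right is at most $\IP[g(Z)\leq0]+\kappa_\eps+C\eps$, and by
\eqref{anti} the second is at most $C\eps+\kappa/2$. The same argument applies to
$\IP[g(W)>0]$. Hence
\begin{equation}\label{smooth}
  \kappa\leq2\kappa_\eps+C\eps.
\end{equation}

\proofsection{Interpolation}
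For smooth $f$, exchangeability and \eqref{lin} give
\[
  \IE\,W\cdot\nabla f(W)
  =\sum_i\IE\frac{D_i}{2\lambda_i}\bigl(\partial_if(W')-\partial_if(W)\bigr).
\]
Apply the identity
\[
  \varphi(1)-\varphi(0)=\tfrac12\bigl(\varphi'(0)+\varphi'(1)\bigr)
  -\tfrac12\int_0^1v(1-v)\varphi'''(v)\,dv
\]
to $\varphi(v)=\partial_if(W+vD)$. The terms $\varphi'(0)$ and $\varphi'(1)$
contribute equally, again by exchangeability. Now let
$u_\sigma(x)=\IE h(x+\sigma Z)$, and for $t\in(0,1)$ put $a=\sqrt{1-t}$ and
$\sigma=\sqrt{t+\eps^2}$. The derivative of $\IE u_\sigma(aW)$ in $t$ is
$(2a^2)^{-1}\IE\{\Delta f(W)-W\cdot\nabla f(W)\}$ with $f(x)=u_\sigma(ax)$. Thus
\begin{equation}\label{interp}
  \IE h(Z+\eps Z')-\IE h(W+\eps Z')
  =\int_0^1\Bigl(\frac12R_1+\frac{a^2}4R_2\Bigr)dt,
\end{equation}
where
\begin{align*}
  R_1&=\sum_{i,j}\IE(\delta_{ij}-\Gamma_{ij})\,\partial_{ij}u_\sigma(aW),\\
  R_2&=\int_0^1v(1-v)\sum_{i,j,k,l}\IE\frac{D_iD_jD_kD_l}{2\lambda_i}\,
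  \partial_{ijkl}u_\sigma(aW+avD)\,dv.
\end{align*}

\proofsection{Bounding the derivatives}
Let $h$ be the indicator of $\{g\leq0\}$. We claim that, for $1\leq k\leq4$,
\begin{equation}\label{deriv}
  |\partial_{i_1\cdots i_k}u_\sigma(x)|
  \leq C\min_js_{i_j}\,\sigma^{-k}\bigl(1+|g(x)|/\sigma\bigr)^{-2}.
\end{equation}
Let $i$ be an index with the smallest slope. The derivative of $u_\sigma$ in the
remaining $k-1$ indices is $\sigma^{1-k}\IE P(Z)h(x+\sigma Z)$ for a Hermite
polynomial $P$. If $x_i$ is increased by $\eta\leq\sigma$, then $h(x+\sigma Z)$
can change only if $|g(x+\sigma Z)|\leq s_i\eta$, and on this event
$1+|g(x)|/\sigma\leq2+|Z|_1$. The product of $|P(z)|(2+|z|_1)^2$ and the density
of $Z$ is at most a constant times the density of $2Z$. Therefore the derivative
changes by at most
\[
  C\sigma^{1-k}\bigl(1+|g(x)|/\sigma\bigr)^{-2}\,
  \IP[|g(x+2\sigma Z)|\leq s_i\eta].
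\]
By (G2) and (G3) the probability is at most $\gamma s_i\eta/(2\sigma)$. Dividing
by $\eta$ and letting $\eta\to0$ proves \eqref{deriv}.

\proofsection{The recursive inequality}
Assume $B\leq\eps\leq1$, and put $\omega(x)=(1+|g(ax)|/\sigma)^{-2}$. By
\eqref{anti},
\[
  \IE\omega(W)^2\leq\IE\omega(W)
  =\int_0^\infty\frac{2\,\IP[|g(aW)|\leq\sigma y]}{(1+y)^3}\,dy
  \leq\mu:=\frac{\gamma\sigma}a+2\kappa.
\]
Hence $|R_1|\leq CA\sigma^{-2}\sqrt\mu$. For $R_2$, (G1) and $\sigma\geq B$ give
\[
  \omega(W+vD)\leq\omega(W)\Bigl(1+B^{-1}\sum_is_i|D_i|\Bigr)^2.
\]
Moreover, $\min(s_i,s_j,s_k,s_l)|D_iD_jD_kD_l|\leq\sum_ms_mD_m^4$ and
$s_iD_i^4s_j^2D_j^2\leq s_iD_i^6+s_jD_j^6$. So, with $Q=M_4+B^{-2}M_6$, and using
\eqref{B} and $\mu\geq B$,
\[
  |R_2|\leq C\sigma^{-4}\IE Q\omega(W)
  \leq C\sigma^{-4}\bigl(B^2\mu+B^{5/2}\sqrt\mu\bigr)\leq C\sigma^{-4}B^2\mu.
\]
We integrate over $t$, noting that $\int_0^1\sigma^{-3/2}a^{-1/2}dt$ is bounded
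uniformly in $\eps$. From \eqref{smooth} and \eqref{interp} we obtain
\[
  \kappa\leq C\Bigl(\eps+A+A\sqrt\kappa\log(1+\eps^{-2})
  +\frac{B^2}\eps+\frac{\kappa B^2}{\eps^2}\Bigr).
\]
Take $\eps=C'(A+B)$, with $C'\geq1$ so large that the last term contributes at
most $\kappa/2$. If $\eps>1$ there is nothing to prove. Otherwise
$A\log(1+\eps^{-2})\leq C\sqrt\eps$, so that
$\kappa\leq C(\eps+\sqrt{\eps\kappa})$, and the assertion follows.
\end{proof}

For lower bounds we use the following consequence of \eqref{interp}.

\begin{proposition}\label{skew}
Let all $s_i=1$. For every unit vector $u$ and every $L\geq1$,
\[
  |\IE(u\cdot W)^3|\leq CL^3\dC(W,Z)
  +\frac CL\bigl(A(1+\IE|W|^4)^{1/2}+\IE M_4\bigr),
\]
where $C$ depends only on $d$.
\end{proposition}

\begin{proof}
Fix a smooth $\zeta$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.
Write $y^3=f_1(y)+f_2(y)$ with $f_1(y)=y^3\zeta(y/L)$. Since
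$\int|f_1'|\leq CL^3$, the expectations of $f_1(u\cdot W)$ and $f_1(u\cdot Z)$
differ by at most $CL^3\dC(W,Z)$. Further, $|f_2''(y)|\leq Cy^2/L$ and
$|f_2''''(y)|\leq C/L$. Apply \eqref{interp} with $\eps=0$ and
$h(x)=f_2(u\cdot x)$. Then $|\partial_{ij}u_\sigma(x)|\leq C(1+|x|^2)/L$ and
$|\partial_{ijkl}u_\sigma|\leq C/L$, which gives the second term.
\end{proof}

\section{Embedding and rectangles}\label{sec3}

Suppose that the vector of interest, $Y\in\IR^m$, is a linear image of a longer
vector $W$ with uncorrelated coordinates. A rectangle for $Y$ is then a polyhedron
for $W$ whose faces have prescribed normals. A coordinate of $W$ which contributes
little to every $Y_r$ has a small slope. Such a coordinate may converge slowly, or
may not be asymptotically normal at all, without affecting the rate for $Y$.

\begin{corollary}\label{cor1}
Let $(W,W')$ be as in Section~\ref{sec2}, and let $W$ have covariance matrix
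$\operatorname{diag}(\nu_1^2,\dots,\nu_d^2)$ with $0<\nu_i\leq1$. Let
$Y_r=b_r\cdot W$, $1\leq r\leq m$, have variance one and covariance matrix
$\Sigma$. If $A$ and $B$ are formed with the slopes
$s_i=\min(1,\max_r|b_{r,i}|)$, then
\[
  \dR(Y,\Sigma^{1/2}Z)\leq C\Bigl(A+B+\max_r\sum_{i:\nu_i<1}|b_{r,i}|\Bigr),
\]
where $C$ depends only on $d$ and $m$.
\end{corollary}

\begin{proof}
We have $|b_r|\geq1$. Put $\bar b_r=b_r/|b_r|$. The functions
\[
  g(x)=\max_r\max(\bar b_r\cdot x-y_r,\ y_r'-\bar b_r\cdot x),
  \qquad y,y'\in\IR^m,
\]
satisfy (G1) and (G2). They satisfy (G3) with $\gamma=2m$, because $g$ is always
equal to one of $2m$ affine functions with unit gradient. Every rectangle is
obtained from compact ones by monotone limits, so Theorem~\ref{thm1} gives
$\dR(Y,(b_r\cdot Z)_r)\leq C(A+B)$. Finally, $(b_r\cdot Z)_r$ has the law of
$\Sigma^{1/2}Z+\eta$, where $\eta_r=\sum_ib_{r,i}(1-\nu_i^2)^{1/2}Z_i'$. The
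coordinates of $\Sigma^{1/2}Z$ are standard normal and independent of $\eta$.
Hence adding $\eta$ changes the probability of a rectangle by at most
$\sum_r\IE|\eta_r|$.
\end{proof}

\section{Complete $U$-statistics}\label{sec4}

We take the setting of \cite[Section~4]{RR10}. Let $X_1,\dots,X_n$ be i.i.d., and
let $\psi=\psi(X_1,\dots,X_d)$ be a symmetric kernel with mean zero, where
$d\leq n$. For $1\leq k\leq d$ put
\[
  \psi_k(X_1,\dots,X_k)=\IE(\psi\,|\,X_1,\dots,X_k),\qquad
  W_k=n^{1/2}\binom nk^{-1}\sum_{|\alpha|=k}\psi_k(X_\alpha),
\]
where $\alpha$ ranges over subsets of $\{1,\dots,n\}$. Let $\Sigma=\IE WW^t$ and
$\sigma_1^2=\IE\psi_1^2$. In this section $C$ denotes absolute constants.

\begin{theorem}\label{thmU}
\textup{(a)} If $\IE|\psi|^3<\infty$, then for every three times differentiable
$h$,
\[
  |\IE h(W)-\IE h(\Sigma^{1/2}Z)|\leq Cn^{-1/2}d^5\,\IE|\psi|^3\,|h|_3.
\]
For all $n\geq d\geq1$ there are a non-degenerate kernel with $\IE\psi^4\leq1$ and
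a function with $|h|_3=1$ for which the left-hand side is at least
$n^{-1/2}d^5/512$.

\textup{(b)} If $\IE\psi^2<\infty$ and $\sigma_1>0$, then
\[
  \dR(W,\Sigma^{1/2}Z)\leq Cn^{-1/2}
  \Bigl(\frac{\IE|\psi_1|^3}{\sigma_1^3}+\frac{\|\psi\|_2}{\sigma_1}\Bigr).
\]
\end{theorem}

As $\IE|\psi|^3\leq(\IE\psi^4)^{3/4}$, part (a) removes the first term of
\eqref{old} and saves a factor $d^2$ in the second. The bound for dissociated sums
in \cite{TNR} also needs only third moments, but estimating its terms by
H\"older's inequality gives $d^7$ again. For a single $U$-statistic, bounds like
(b) are due to Chen and Shao \cite{CS} and Peng, Coleman and Mentch \cite{PCM}.

Let $\psi^{(j)}$ be the canonical kernels of the Hoeffding decomposition, and put
$\tilde U_j=\binom nj^{-1}\sum_{|\alpha|=j}\psi^{(j)}(X_\alpha)$. The $\tilde U_j$
are uncorrelated, $\psi^{(1)}=\psi_1$, and
\begin{equation}\label{hoeff}
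  W_k=kS+R_k,\qquad S=n^{1/2}\tilde U_1,\qquad
  R_k=n^{1/2}\sum_{j=2}^k\binom kj\tilde U_j.
\end{equation}
The next lemma combines Hoeffding's averaging over permutations \cite{Hoe} with a
Cauchy estimate, in the spirit of Pisier's treatment of the Rademacher projection
\cite{Pis}. Other moment bounds for kernels of growing order are given in
\cite{Min,RS}.

\begin{lemma}\label{lemU}
For $1\leq k\leq d$,
\[
  \|kS\|_3\leq Ck^{1/2}\|\psi\|_3,\qquad
  \|R_k\|_3\leq Ckn^{-1/2}\|\psi\|_3,\qquad
  d\,\IE|\psi_1|^3\leq2\,\IE|\psi|^3.
\]
\end{lemma}

\begin{proof}
Let $m=\lfloor n/k\rfloor\geq n/(2k)$ and $r=\sqrt m/4$. For complex $z$ with
$|z|\leq r$ and complex-valued $f$, put
\[
  T_zf=\IE f(X_1)+\frac zm\sum_{i=1}^m\bigl(f(X_i)-\IE f(X_1)\bigr).
\]
Write $f(X_1)=a+\xi$ and $T_zf=a+\eta$, with $\xi$ and $\eta$ centred. Then
$\IE|\eta|^2\leq\IE|\xi|^2/16$ and $\IE|\eta|^4\leq3\,\IE|\xi|^4/256$. In
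particular $T_z$ is a contraction in $L^2$. For any centred $\xi$,
\[
  \IE|a+\xi|^4=|a|^4+2|a|^2\IE|\xi|^2
  +\IE\bigl(2\operatorname{Re}(\bar a\xi)+|\xi|^2\bigr)^2.
\]
Since $y^2/5-x^2/4\leq(x+y)^2\leq2x^2+2y^2$, it follows that
\begin{align*}
  \IE|a+\eta|^4&\leq|a|^4+10|a|^2\IE|\eta|^2+2\IE|\eta|^4\\
  &\leq|a|^4+|a|^2\IE|\xi|^2+\tfrac15\IE|\xi|^4\leq\IE|a+\xi|^4.
\end{align*}
So $T_z$ is a contraction in $L^4$, and by the Riesz--Thorin theorem in $L^3$.

Apply $T_z$ to each of the $k$ arguments of $\psi_k$ in turn, using disjoint blocks
of $m$ observations. By Fubini's theorem the $L^3$ norm does not increase.
Averaging the result over all permutations of the sample gives the polynomial
$\sum_{j=1}^kz^j\binom kj\tilde U_j$, whose $L^3$ norm is thus at most
$\|\psi_k\|_3\leq\|\psi\|_3$ for $|z|\leq r$. Cauchy's estimate yields
\[
  \Bigl\|\binom kj\tilde U_j\Bigr\|_3\leq r^{-j}\|\psi\|_3.
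\]
The case $j=1$ is the first assertion. If $r\geq2$, summing over $j\geq2$ gives
$n^{-1/2}\|R_k\|_3\leq2r^{-2}\|\psi\|_3$. If $r<2$, then $R_k=W_k-kS$ gives
$n^{-1/2}\|R_k\|_3\leq(1+r^{-1})\|\psi\|_3\leq6r^{-2}\|\psi\|_3$. This proves the
second assertion.

Lastly, consider the map which takes $f=f(X_1,\dots,X_d)$ to
$(\IE(f|X_i)-\IE f)_{i\leq d}$. It has norm at most $1$ from $L^2$ to
$\ell^2(L^2)$ and at most $2$ from $L^\infty$ to $\ell^\infty(L^\infty)$. So it has
norm at most $2^{1/3}$ from $L^3$ to $\ell^3(L^3)$, which is the third assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmU}]
Replace the $\tilde U_j$ in \eqref{hoeff} by independent centred normal variables
with the same variances, and mark the resulting quantities by a star. Then $W^*$
has the law of $\Sigma^{1/2}Z$.

\proofsection{Smooth test functions}
Since $W$ and $W^*$ have the same first two moments, we may subtract from $h$ its
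second order Taylor polynomial at $0$. Then
\[
  |h(x+y)-h(x)|\leq\tfrac12|h|_3\,|y|_1(|x|_1+|y|_1)^2.
\]
Let $v=(1,2,\dots,d)^t$, so that $W=Sv+R$. By Lemma~\ref{lemU}, the $L^3$ norm of
$|Sv|_1$ is at most $Cd^{3/2}\|\psi\|_3$, and that of $|R|_1$ is at most
$Cd^2n^{-1/2}\|\psi\|_3\leq Cd^{3/2}\|\psi\|_3$. By H\"older's inequality,
\[
  |\IE h(W)-\IE h(Sv)|\leq Cn^{-1/2}d^5\,\IE|\psi|^3|h|_3.
\]
The same holds for the starred variables, because their $L^3$ norms are constant
multiples of the $L^2$ norms of the unstarred ones. The third derivative of
$y\mapsto h(yv)$ is bounded by $d^6|h|_3$, so Lindeberg's replacement argument
gives
\[
  |\IE h(Sv)-\IE h(S^*v)|\leq Cn^{-1/2}d^6\,\IE|\psi_1|^3|h|_3.
\]
The last assertion of Lemma~\ref{lemU} completes the upper bound.

For the lower bound let the $X_i$ be Bernoulli with mean $p=1/(4d)$, and take
$\psi=\sum_{i\leq d}(X_i-p)$ and $h(x)=(\sum_kx_k)^3/6$. Then
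$\IE\psi^4\leq dp+3(dp)^2\leq1$, $W=Sv$ and $\IE h(W^*)=0$, whereas
\[
  \IE h(W)=\frac16\Bigl(\frac{d(d+1)}2\Bigr)^3\frac{p(1-p)(1-2p)}{n^{1/2}}
  \geq\frac{d^5}{512\,n^{1/2}}.
\]

\proofsection{Rectangles}
Scale so that $\sigma_1=1$. As $\IE\psi^2\geq d$, the bound is trivial unless
$n\geq2d$. Since $k^{-1}\binom kj$ increases with $k$, we have for all $k$
\[
  |R_k|/k\leq\Delta:=\sum_{j=2}^dc_j|\tilde U_j|,\qquad
  c_j=\frac{n^{1/2}}d\binom dj.
\]
From $\binom dj\IE(\psi^{(j)})^2\leq\IE\psi^2$ and
$\binom dj/\binom nj\leq(d/n)^j$ we get
\[
  \tau:=\sum_{j=2}^dj^{1/2}c_j\|\tilde U_j\|_2
  \leq\frac{n^{1/2}}d\|\psi\|_2\sum_{j\geq2}j^{1/2}\Bigl(\frac dn\Bigr)^{j/2}
  \leq Cn^{-1/2}\|\psi\|_2.
\]
Put $\xi_i=n^{-1/2}\psi_1(X_i)$. By \cite[Theorem~2.1]{CS}, if $\Delta_i$ is a
function of $(X_l)_{l\neq i}$ for each $i$, then the Kolmogorov distances of
$S+\Delta$ and $S-\Delta$ from the standard normal law are at most
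\[
  6.1\sum_i\IE|\xi_i|^3+\IE|S\Delta|+\sum_i\IE|\xi_i(\Delta-\Delta_i)|.
\]
Obtain $\Delta_i$ by deleting from each $\tilde U_j$ the terms which involve $X_i$.
The deleted part has variance $(j/n)\Var\tilde U_j$, so each of the last two terms
is at most $\tau$. Hence both distances are at most
$\delta:=6.1n^{-1/2}\IE|\psi_1|^3+2\tau$. The same is true for $S^*\pm\Delta^*$,
as $S^*$ and $\Delta^*$ are independent and $\IE\Delta^*\leq\tau$.

For $K=\prod_k[ka_k,kb_k]$, $a=\max_ka_k$ and $b=\min_kb_k$, we have
\[
  \{S-\Delta\geq a,\ S+\Delta\leq b\}\subset\{W\in K\}
  \subset\{S+\Delta\geq a,\ S-\Delta\leq b\}.
\]
Thus $\IP[W\in K]$ is within $2\delta$ of $\IP[a\leq S^*\leq b]$; if $a>b$, first
enlarge the last event by replacing $a$ by $b$. The same holds for
$\IP[W^*\in K]$, and (b) follows.
\end{proof}

\section{Subgraph counts in Bernoulli random graphs}\label{sec5}

Let $I_e$ be the edge indicators of $G(n,p)$, where $0<p<1$. Put $q=1-p$,
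$\theta=pq$ and $\chi_e=(I_e-p)/\sqrt\theta$. A graph $J$ has $v(J)$ vertices and
$e(J)$ edges. The fixed graphs that we count have at least one edge, at most $n$
vertices and no isolated vertices. The constants $c,C>0$, and those implied by
$\asymp$, depend only on these graphs, and never on $n$ or $p$.

Let $X_F$ be the number of copies of $F$ in $G(n,p)$, and let
$N_F\asymp n^{v(F)}$ be the number of copies in $K_n$. The standardised centred
count is
\[
  W_F=N_F^{-1/2}\sum_\alpha\chi_\alpha,\qquad
  \chi_\alpha=\prod_{e\in\alpha}\chi_e,
\]
where $\alpha$ ranges over the copies of $F$ in $K_n$. For non-isomorphic graphs
these variables are orthonormal.

\begin{theorem}\label{thmR}
Let $X=(X_{H_1},\dots,X_{H_m})^t$ have covariance matrix $\Sigma$, and put
\[
  \Phi=q\min\{n^{v(J)}p^{e(J)}:J\subset H_r\text{ for some }r,\ e(J)\geq1\}.
\]
Then
\[
  \dR(X-\IE X,\Sigma^{1/2}Z)\leq C\Phi^{-1/2}.
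\]
If one of the $H_r$ attains the minimum, then this distance is at least
$c\min(1,\Phi^{-1/2})$.
\end{theorem}

For $m=1$ the upper bound is that of \cite{PS}. The condition for the lower bound
holds for all $n$ and $p$ if the list is closed under taking subgraphs without
isolated vertices.

\begin{theorem}\label{thmC}
Let $\cF$ be a finite set of non-isomorphic connected graphs, let
$W=(W_F)_{F\in\cF}$, and put
\[
  \Theta=\min\{n^{v(J)}\theta^{e(J)}:J\subset F\in\cF,\ e(J)\geq1\}.
\]
Then
\[
  \dC(W,Z)\leq C(n^{-1/2}+\Theta^{-1/2}),
\]
and the term $n^{-1/2}$ can be omitted if no graph in $\cF$ has a cut vertex. If
$\cF$ contains the 2-star, is closed under taking connected subgraphs with at least
one edge, and $\Theta\geq1$, then $\dC(W,Z)\geq c(n^{-1/2}+\Theta^{-1/2})$.
\end{theorem}

This identifies the optimal rate in the problem of \cite{KR} for unweighted counts
and a constant graphon; we do not treat general graphons. For the vector studied
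in \cite{RR10} the two theorems give the following.

\begin{corollary}\label{corT}
Let $X$ consist of the numbers of edges, 2-stars and triangles, with covariance
matrix $\Sigma$. Uniformly in $n\geq3$ and $0<p<1$,
\begin{align*}
  \dR(X-\IE X,\Sigma^{1/2}Z)&\asymp\min\bigl\{1,\ n^{-1}(pq)^{-1/2}+(np)^{-3/2}\bigr\},\\
  \dC(X-\IE X,\Sigma^{1/2}Z)&\asymp\min\bigl\{1,\ n^{-1/2}+(npq)^{-3/2}\bigr\}.
\end{align*}
\end{corollary}

Both theorems rest on one estimate of the quantities in Theorem~\ref{thm1}. The
factors $\nu_F$ in it are needed only for Theorem~\ref{thmR} with $p>1/2$.

\begin{proposition}\label{propG}
Let $\cF$ be a finite set of non-isomorphic graphs. Let $\nu_F\in(0,1]$ and
$\beta\in[n^{-1},1]$ satisfy
\begin{equation}\label{nu}
  \nu_F^2\leq\beta^2n^{v(J)}\theta^{e(J)}
  \qquad\text{whenever }J\subset F\in\cF\text{ and }e(J)\geq1.
\end{equation}
Given slopes $s_F\in[0,1]$, let $s'$ be the largest slope of a connected graph with
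a cut vertex, and let $s''$ be the largest slope of a graph which is disconnected or
has $\nu_F<1$, where an empty maximum is zero. Then $\hat W=(\nu_FW_F)_{F\in\cF}$
is part of an exchangeable pair as in Section~\ref{sec2}, for which one can take
\[
  A+B\leq C(\beta+n^{-1/2}s'+s'').
\]
Moreover, $\IE M_4\leq C\beta^2$ and $\IE|\hat W|^4\leq C$.
\end{proposition}

\begin{proof}
We build the pair and then bound $A$ and $B$. The counting behind the moment
estimates is deferred to Section~\ref{sec51}.

\proofsection{The exchangeable pair and $\Lambda$}
As in \cite{RR10}, choose one of the $N=\binom n2$ possible edges uniformly and
resample its indicator. If $e$ is chosen, then
\[
  D_F=(\chi_e'-\chi_e)\,\nu_FN_F^{-1/2}\sum_{\alpha\ni e}\chi_{\alpha\setminus e}.
\]
With $\IE^I$ denoting expectation given the graph, $\IE^ID_F=-e(F)\hat W_F/N$. So
\eqref{lin} holds with $\lambda_F=e(F)/N$. Exchangeability gives
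$\IE DD^t=2\Lambda\,\IE\hat W\hat W^t$, and hence
$\IE\Gamma_{FF'}=\nu_F^2\delta_{FF'}$.

For $k\in\{2,4,6\}$ and $F_1,\dots,F_k\in\cF$, put
$Y=N\,\IE^ID_{F_1}\cdots D_{F_k}$. In Section~\ref{sec51} we prove that
$\IE\hat W_F^4\leq C$ and
\begin{equation}\label{mom}
  |\IE Y|\leq C\beta^{k-2},\qquad \Var Y\leq C\beta^{2k-4}\tau,
\end{equation}
where one can take
\begin{itemize}
\item[(i)] $\tau=1$ in all cases;
\item[(ii)] $\tau=\beta^2+n^{-1}$ if all $F_i$ are connected;
\item[(iii)] $\tau=\beta^2$ if $k=2$ and $F_1,F_2$ are connected and have no cut
vertex.
\end{itemize}
Conditioning further on $\hat W$ does not increase variances.

\proofsection{Bounding $A$}
If $F$ or $F'$ is disconnected or has $\nu<1$, then by (i) the pair $(F,F')$
contributes at most $Cs''$. In all other cases $\Gamma_{FF'}-\delta_{FF'}$ is
centred. If one of the two graphs has a cut vertex, the contribution is at most
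$Cs'(\beta+n^{-1/2})$ by (ii). If neither has, it is at most $C\beta$ by (iii).

\proofsection{Bounding $B$}
We have $\lambda^{-1}\leq N$ and $\beta^2+n^{-1}\leq2\beta$. Using (ii) for
connected graphs and (i) for the others, we get for $k=4,6$
\[
  \IE M_k\leq C\beta^{k-2},\qquad
  \Var M_k\leq C\beta^{2k-4}\bigl(\beta+(s'')^2\bigr).
\]
So \eqref{B} holds with $B=C(\beta+s'')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmR}]
Let $\cF$ consist of the subgraphs of $H_1,\dots,H_m$ that have an edge and no
isolated vertices, up to isomorphism. Let $t(F,H)$ be the number of copies of $F$
in $H$. Substituting $I_e=p+\sqrt\theta\chi_e$, we obtain for $H=H_r$
\begin{equation}\label{expand}
  X_H-\IE X_H=\sum_{F\in\cF}c_{H,F}W_F,\qquad
  c_{H,F}=\IE X_H\,t(F,H)\,(q/p)^{e(F)/2}N_F^{-1/2}.
\end{equation}
Thus $c_{H,F}^2\asymp(\IE X_H)^2/\pi(F)$ for $F\subset H$, where
$\pi(F)=n^{v(F)}(p/q)^{e(F)}\geq\Phi$. Put
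$a_{r,F}=c_{H_r,F}/(\Var X_{H_r})^{1/2}$. As $\Var X_H=\sum_Fc_{H,F}^2$,
\begin{equation}\label{ratio}
  a_{r,F}^2\leq C\pi(F_1)/\pi(F)\qquad\text{for }F_1\subset F,\ F_1\in\cF.
\end{equation}
Suppose that $F$ is the union of two graphs $F_1,F_2\in\cF$ with $j\in\{0,1\}$
common vertices. Then $\pi(F)=n^{-j}\pi(F_1)\pi(F_2)$, and \eqref{ratio} gives
\begin{equation}\label{slopes}
  a_{r,F}^2\leq
  \begin{cases}
    C/\Phi&\text{if $F$ is disconnected},\\
    Cn/\Phi&\text{if $F$ has a cut vertex}.
  \end{cases}
\end{equation}

Take $\beta=C_0\Phi^{-1/2}$ with a large constant $C_0$. Then $\beta\geq n^{-1}$,
because $\Phi\leq n^2\theta$, and we may assume that $\beta\leq1$. If $p\leq1/2$,
take all $\nu_F=1$; then \eqref{nu} holds. If $p>1/2$, then $\Phi\asymp n^2q$, and
we take
\[
  \nu_F^2=\min\bigl(1,\ n^{4-v(F)}q^{e(F)}\bigr).
\]
Condition \eqref{nu} is clear if $v(J)=2$. If $v(J)\geq3$, it follows from
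\[
  \nu_F^2\,n^{-v(J)}\theta^{-e(J)}\leq Cn^{4-v(F)-v(J)}q^{e(F)-e(J)}\leq Cn^{-2}.
\]
Furthermore, if $\nu_F<1$, then \eqref{ratio} with $F_1=K_2$ gives
\begin{equation}\label{small}
  a_{r,F}^2/\nu_F^2\leq Cn^{2-v(F)}q^{e(F)-1}/\nu_F^2=C/(n^2q)\leq C/\Phi.
\end{equation}
We apply Corollary~\ref{cor1} to $\hat W$ with $b_{r,F}=a_{r,F}/\nu_F$, so that
$Y_r$ is $X_{H_r}$ standardised. By \eqref{slopes} and \eqref{small}, the
quantities $n^{-1/2}s'$ and $s''$, and also the last term in
Corollary~\ref{cor1}, are at most $C\Phi^{-1/2}$. Proposition~\ref{propG} now
yields the upper bound.

If $H=H_r$ attains the minimum, then $\IE X_H\leq C\Phi/q$, and
$\pi(F)\geq\Phi/q^2$ for all $F\in\cF$. Hence $\Var X_H\leq C\Phi$ by
\eqref{expand}. Let $j=\lfloor\IE X_H\rfloor$. The interval $(j,j+1)$ has
probability zero for $X_H$, but probability at least $c\min(1,\Phi^{-1/2})$ for the
approximating normal variable.
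\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We may assume that $\Theta\geq1$. The upper bounds follow from Theorem~\ref{thm1}
and Proposition~\ref{propG}, with $\nu_F=s_F=1$ and $\beta=\Theta^{-1/2}$.

For the lower bound put $\delta=n^{-1/2}+\Theta^{-1/2}$. Passing to the complement
graph exchanges $p$ and $q$ and changes only the signs of the $W_F$, so assume that
$p\leq1/2$. With $S_2$ the 2-star,
\[
  \IE W_{K_2}^2W_{S_2}=2N_{S_2}^{1/2}/N\geq cn^{-1/2}.
\]
If $p\geq1/4$, this is at least $c\delta$. Let $p<1/4$. The expression minimised in
$\Theta$ is multiplicative over components, and $\Theta\geq1$. So the minimum is
attained by a connected graph $J$, which belongs to $\cF$. Since
$\IE\chi_e^3=(q-p)/\sqrt\theta\geq1/(2\sqrt\theta)$, all terms in the expansion of
$\IE W_J^3$ are non-negative, and the diagonal terms give
\[
  \IE W_J^3\geq N_J^{-1/2}(2\sqrt\theta)^{-e(J)}\geq c\Theta^{-1/2}.
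\]
In either case some third moment of $W$, possibly mixed, is at least $c\delta$. By
polarisation, $|\IE(u\cdot W)^3|\geq c\delta$ for some unit vector $u$.
Propositions~\ref{skew} and~\ref{propG} give
$c\delta\leq CL^3\dC(W,Z)+C\delta/L$, and it remains to take for $L$ a large
constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corT}]
Here $\Phi=q\min(n^2p,n^3p^3)$, and the minimum is attained by the edge or the
triangle. This gives the first assertion. By \eqref{expand}, $X$ is an invertible
affine image of $(W_{K_2},W_{S_2},W_{K_3})$, and $\dC$ is invariant under such
maps. We have $\Theta=\min(n^2\theta,n^3\theta^3)$. If $n\theta\geq1$, then
$n^2\theta\geq n$, and Theorem~\ref{thmC} gives the second assertion. If
$n\theta<1$, assume by symmetry that $p\leq1/2$. Then $np<2$, and
$\dC\geq\dR\geq c$ by the first assertion.
\end{proof}

\begin{remark}
Rectangles cannot be replaced by convex sets in Theorem~\ref{thmR}, in line with
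the non-normal higher order terms found in \cite{Jan,SSZ}. Fix $p$, and count
edges, 2-stars and paths $P$ with three edges. By \eqref{expand}, a standardised
linear combination of the three counts is $Y=aW_P+bW_{2K_2}$ with $b\geq c$, where
$2K_2$ consists of two disjoint edges. It is uncorrelated with $W_{K_2}$, but
\[
  \IE W_{K_2}^2Y=2bN_{2K_2}^{1/2}/N\geq c.
\]
As fourth moments are bounded, $(W_{K_2},Y)$ has no normal limit point. So the
convex distance stays bounded away from zero.
\end{remark}

\subsection{Calculation of the conditional moments}\label{sec51}

We prove \eqref{mom}. Let $\alpha=(\alpha_1,\dots,\alpha_r)$ be copies in $K_n$ of
graphs $F_1,\dots,F_r\in\cF$. For a vertex or edge $x$ of their union, let $m_x$ be
the number of indices $i$ with $x\in\alpha_i$. Call $\alpha$ a \emph{double cover}
if $m_f\geq2$ for all edges $f$ of the union. The same then holds for its vertices.
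Put $\mu(\alpha)=\prod_f\theta^{1-m_f/2}$.

\proofsection{The weight of a double cover}
Up to relabelling of the vertices of $K_n$ there are at most $C$ types of tuples,
and a type whose union has $v$ vertices contains at most $n^v$ tuples. Hence the sum
of $\mu(\alpha)\prod_i\nu_{F_i}N_{F_i}^{-1/2}$ over one type is at most
$Cw(\alpha)$, where
\[
  w(\alpha)=\prod_i\nu_{F_i}\prod_{\text{vertices }x}n^{1-m_x/2}
  \prod_{\text{edges }f}\theta^{1-m_f/2}.
\]
List the graphs of a double cover in any order. Let $J_i$ be the subgraph of the
$i$th graph formed by those of its vertices and edges which lie in at least two
earlier graphs. Each vertex or edge $x$ lies in exactly $m_x-2$ of the $J_i$, so
\begin{equation}\label{weight}
  w(\alpha)=\prod_i\nu_{F_i}\bigl(n^{v(J_i)}\theta^{e(J_i)}\bigr)^{-1/2}.
\end{equation}
By \eqref{nu} and $\beta\geq n^{-1}$, the $i$th factor is at most $1$, $n^{-1/2}$
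or $\beta$, according as $J_i$ has no vertex, one vertex, or at least two.

Since $|\chi_f|\leq\theta^{-1/2}$ and $\IE\chi_f^2=1$, we have
$|\IE\prod_i\chi_{\alpha_i}|\leq\mu(\alpha)$ for a double cover, and the
expectation vanishes otherwise. As $w\leq1$, this proves $\IE\hat W_F^4\leq C$.

\proofsection{Expansion of $Y$}
For even $k$ we have $\IE^I(\chi_e'-\chi_e)^k=\theta^{1-k/2}(1+\chi_e^2)$.
Therefore
\[
  Y=\prod_{i=1}^k\nu_{F_i}N_{F_i}^{-1/2}\sum_{e,\alpha}\xi(e,\alpha),\qquad
  \xi(e,\alpha)=\theta^{1-k/2}(1+\chi_e^2)\prod_{f\neq e}\chi_f^{m_f},
\]
where the sum is over $k$-tuples $\alpha$ all of whose members contain $e$. The mean
of $\xi(e,\alpha)$ vanishes unless $\alpha$ is a double cover, and its modulus is
then at most $2\mu(\alpha)$. In \eqref{weight} all of $J_3,\dots,J_k$ contain $e$,
so $|\IE Y|\leq C\beta^{k-2}$.

The covariance of $\xi(e,\alpha)$ and $\xi(e',\alpha')$ vanishes unless the
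$2k$-tuple $(\alpha,\alpha')$ is a double cover and the unions of $\alpha$ and of
$\alpha'$ share an edge. Assume that both conditions hold. In the product
$\xi(e,\alpha)\xi(e',\alpha')$, the factor belonging to an edge $f$ of total
multiplicity $m_f$ has modulus at most $2\theta^{1-m_f/2}(1+\chi_f^2)$. Also
$\mu(\alpha)\mu(\alpha')\leq\mu(\alpha,\alpha')$. So the covariance has modulus at
most $C\mu(\alpha,\alpha')$, and it suffices to show that
\[
  w(\alpha,\alpha')\leq C\beta^{2k-4}\tau.
\]
In any order of the $2k$ graphs, the third and later members of $\alpha$ have
$e\in J_i$, and the third and later members of $\alpha'$ have $e'\in J_i$. This
gives $2k-4$ factors which are at most $\beta$, and proves (i).

\proofsection{Connected graphs}
In case (ii) the union of all $2k$ graphs is connected. List its vertices so that
each vertex after the first is adjacent to an earlier one, and order the graphs by
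the earliest vertex they contain. We claim that $J_i$ is non-empty for every
$i\geq3$. Let $y$ be the earliest vertex of the $i$th graph. If $y$ is the first
vertex of the list, then all earlier graphs contain $y$, so $y\in J_i$. Otherwise
$y$ is joined to an earlier vertex $x$. The edge $xy$ lies in at least two graphs,
which contain $x$ and hence precede the $i$th graph. So again $y\in J_i$.

Thus $2k-2$ of the $J_i$ are non-empty, and $2k-4$ of these contain an edge. Hence
$w\leq\beta^{2k-4}\max(\beta^2,n^{-1})$, which proves (ii).

\proofsection{Graphs without cut vertices}
In case (iii) denote the four graphs by $\alpha_1,\dots,\alpha_4$, with
$e\in\alpha_1\cap\alpha_2$ and $e'\in\alpha_3\cap\alpha_4$. Call a vertex
\emph{heavy} if it lies in at least three of them. We first show that each
$\alpha_i$ has at least two heavy vertices.

Suppose that the set $R$ of heavy vertices of $\alpha_i$ has at most one element.
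The set $S$ of its other vertices is non-empty and connected in $\alpha_i$. Each
$x\in S$ lies in exactly one further graph $\alpha_j$, and every edge of the union
at $x$ lies in $\alpha_i$ and $\alpha_j$ and in no other graph. By connectedness,
$j$ is the same for all $x\in S$. The neighbours of $S$ in $\alpha_j$ lie in
$S\cup R$, and $\alpha_j-R$ is connected, so $\alpha_j$ has vertex set $S\cup R$.
Every edge of $\alpha_i$ or $\alpha_j$ therefore meets $S$. It follows that
$\alpha_i=\alpha_j$ and that this graph shares no edge with the other two. Then
$\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$, which contradicts the assumption that
$\alpha_1\cup\alpha_2$ and $\alpha_3\cup\alpha_4$ share an edge.

Let $t_0$ be the number of vertices lying in all four graphs, and let $t_i$ be the
number lying in exactly the three graphs other than $\alpha_i$. If $\alpha_i$ is
listed last, then $v(J_3)=t_0+t_i$, and $J_4$ contains all heavy vertices of
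$\alpha_i$, so that $v(J_4)\geq2$. Hence $w\leq\beta^2$ if $t_0+t_i\geq2$ for
some $i$.

Suppose instead that $t_0+t_i\leq1$ for all $i$. Since every graph has at least two
heavy vertices, $t_0=0$ and at least three of the $t_i$ equal $1$. But
$\sum_xm_x=2v(F_1)+2v(F_2)$ is even, where the sum is over vertices. So
$\sum_it_i=\sum_x(m_x-2)$ is even, and all four $t_i$ equal $1$. No two vertices lie
in the same three graphs, so every edge has multiplicity $2$. Therefore
$w\leq n^{-2}\leq\beta^2$. This proves (iii) and completes the proof of
Proposition~\ref{propG}.

\end{document}
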